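# An Exact Correspondence between Classical and Quantum KMS States on Spin Lattice Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $\mathbb S^2$-valued spin systems on $\mathbb Z^d$ and their spin-$j$ Berezin quantizations. Drago, Pettinari and van de Ven proved that limit points of quantum KMS states, as $j\to\infty$, are classical KMS states, and that both kinds of states are unique at high temperature. We prove an exact correspondence at finite $j$, which remains valid when phases coexist. Composition with the quantization map is an affine homeomorphism from the set of all quantum KMS states onto the set of all classical KMS states of an explicit effective potential, which converges to the original one. This holds for $\beta\le c\sqrt j$ if the potential is Lipschitz, and for $\beta\le cj$ if it is polynomial. The latter range is optimal up to the constant. We deduce quantum uniqueness at large spin throughout the classical Dobrushin–Shlosman region. We also prove discrete symmetry breaking for a class of polynomial models in the range $\beta_0\le\beta\le cj$, without reflection positivity.

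## 1 Introduction

In algebraic statistical mechanics, equilibrium at inverse temperature $\beta>0$ is defined by the Kubo–Martin–Schwinger (KMS) condition. Let $\tau$ be a strongly continuous automorphism group of a unital $C^*$-algebra. A state $\omega$ is a **quantum KMS state** if each function $t\mapsto\omega(A\tau_t(B))$ extends to a bounded continuous function on the strip $0\le\operatorname{Im}z\le\beta$, analytic inside, with value $\omega(\tau_t(B)A)$ at $t+i\beta$. In particular,
$$\omega(A\tau_{i\beta}(B))=\omega(BA)\tag{1.1}$$
whenever $\tau_t(B)$ continues analytically to a neighbourhood of the strip. On a commutative Poisson algebra with a derivation $\delta$, a **classical KMS state** is a state $\nu$ satisfying $\nu(\{f,g\})=\beta\nu(g\,\delta(f))$.

Drago, Pettinari and van de Ven [DPV1] compared these notions for a classical potential $\varphi$ on $(\mathbb S^2)^{\mathbb Z^d}$ and its Berezin quantization $Q_j(\varphi)$. For $C^1$ potentials they showed that, if $\omega_j$ are quantum KMS states, every limit point of $\omega_j\circ Q_j$ is a classical KMS state [DPV1, Thm. 3.5]. They also proved uniqueness above a temperature independent of $j$ [DPV1, Thms. 4.1, 4.7]. In [DPV2] they replaced the derivative bounds in the uniqueness condition by a bound on an exponentially weighted supremum norm.

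These results leave open the expectation, recorded in [DPV1], that classical and quantum phase transitions correspond to each other. A statement about limit points cannot count phases at finite $j$, and the uniqueness theorems require $\beta\varphi$ to be small.

We compare the quantum system with the **effective potential** $\psi=\psi^{\beta,j}$ defined by
$$\langle\sigma|e^{-\beta H_\Lambda}|\sigma\rangle=\exp\Big(-\beta\sum_{Y\subset\Lambda}\psi_Y(\sigma)\Big)\qquad\text{for all finite }\Lambda .\tag{1.2}$$
Here $H_\Lambda$ is the quantum Hamiltonian and $|\sigma\rangle$ is a product of coherent states. Our results are the following.

**(I)** The map $\omega\mapsto\omega\circ Q_j$ is an affine homeomorphism from all quantum KMS states onto all classical KMS states of $\psi$ (Theorem 3.1). For Lipschitz potentials this holds when $\beta\le c\sqrt j$, and $\psi-\varphi=O(j^{-1/2})$. For polynomial potentials it holds when $\beta\le cj$, and $\psi-\varphi=O((1+\beta)/j)$. No finite range, translation invariance or mixing is assumed. The limit theorem of [DPV1] and $j$-uniform uniqueness at high temperature both follow.

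**(II)** If a translation-invariant $\varphi$ satisfies a Dobrushin–Shlosman condition at $\beta$, the quantum KMS state is unique for all large $j$, and we bound its distance from the classical state (Theorem 4.1). If instead $\varphi$ has finite range and finitely many nondegenerate ground states related by a symmetry, the corresponding phases coexist in the quantum system (Theorem 4.2).

**(III)** The range $\beta\le cj$ is optimal up to the constant. For a nearest-neighbour polynomial model and $\beta\ge C_0j$, no summable continuous potential can play the role of $\psi$ (Proposition 4.4).

The closest earlier work at low temperature is by Biskup, Chayes and Starr [BCS]. They estimated the left side of (1.2) up to a factor $e^{O(\beta|\Lambda|/\sqrt j)}$. This let them transfer chessboard proofs of phase transitions to reflection-positive quantum models when $\beta\ll\sqrt j$. Our correspondence concerns every KMS state, needs no reflection positivity, and reaches $\beta$ of order $j$. Quantum Pirogov–Sinai theory [BKU, DFF] perturbs discrete classical models instead, and Kennedy [Ke] treated the XXZ ferromagnet by a Peierls argument.

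The effective Hamiltonian (1.2) was studied through a formal cumulant expansion by Kladko, Fulde and Garanin [KFG]. De Roeck, Maes, Netočný and Schütz [DMNS] used a similar potential to prove that outcomes of projective measurements are Gibbsian in two regimes with a unique KMS state. Recent work on other aspects includes the classical KMS limit for Bose gases [AFPR], classical features of quantum Gibbs states [PZC], and quantum Dobrushin–Shlosman conditions for Gibbs samplers [RS]. We know of no earlier bijection as in (I).

Two ideas in the proof of (I) are borrowed. We turn the KMS condition into Kirkwood–Salzburg equations, as in [BR, Prop. 6.2.45] and [FU, DPV1, DPV2], and we use exponential conjugation in the manner of Combes and Thomas [CT]. The new points are to write these equations for a KMS state conditioned on a coherent configuration, and to gain a negative power of $j$ from every commutator in the complex-time evolution.

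The bijection is with the phases of $\psi$. We do not claim that $\psi$ and $\varphi$ have equally many phases at every temperature. That is a question of classical stability, and (II) addresses it in two regimes.

Section 2 fixes the setting. Section 3 proves (I), and Section 4 proves (II) and (III).

## 2 Classical and quantum lattice systems

### 2.1 Berezin quantization

Let $\Gamma=\mathbb Z^d$ and $j\in\{\frac12,1,\frac32,\dots\}$. The letters $\Lambda,S,V,X,Y$ denote finite subsets of $\Gamma$. Put $\Omega_\Lambda=(\mathbb S^2)^\Lambda$, with normalized measure $d\sigma$, and $\mathfrak A_\Lambda=\bigotimes_{x\in\Lambda}M_{2j+1}(\mathbb C)$. The quasi-local algebra is $\mathfrak A$.

Let $\mathbf J=(J^1,J^2,J^3)$ be the spin matrices. The **coherent state** $|\xi\rangle$, $\xi\in\mathbb S^2$, is a unit eigenvector of $\xi\cdot\mathbf J$ with eigenvalue $j$. Set $p(\xi)=|\xi\rangle\langle\xi|$, $q(\xi)=1-p(\xi)$ and $d\mu_j=(2j+1)d\xi$. The $p(\xi)$ span $M_{2j+1}(\mathbb C)$, and
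$$\int p\,d\mu_j=1,\qquad|\langle\xi|\xi'\rangle|=(1-u)^j,\qquad u:=\tfrac14|\xi-\xi'|^2;\tag{2.1}$$
see [Li, DPV1]. For fixed $\xi$, the variable $u$ is uniform on $[0,1]$ under $d\xi'$.

Given $\sigma\in\Omega_\Gamma$, write $p_x,q_x$ for $p(\sigma_x),q(\sigma_x)$ acting at $x$, and let $P_\Lambda(\sigma)=\prod_{x\in\Lambda}p_x$. The **Berezin quantization** of $f\in C(\Omega_\Lambda)$ is
$$Q_j(f)=(2j+1)^{|\Lambda|}\int f(\sigma)P_\Lambda(\sigma)\,d\sigma .$$
These maps are compatible in $\Lambda$, unital, positive and onto $\mathfrak A_\Lambda$. Thus a state $\omega$ is determined by its **Husimi measure** $\omega\circ Q_j$. This is the probability measure on $\Omega_\Gamma$ with marginal densities $(2j+1)^{|\Lambda|}\omega(P_\Lambda(\sigma))$.

### 2.2 Potentials and equilibrium states

A **potential** is a family of real functions $\varphi_X\in C(\Omega_X)$, $X\ne\varnothing$. For $f\in C(\Omega_X)$, let $[f]_j$ be the least constant such that
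$$|f(\sigma)-f(\sigma')|\le[f]_j\big(1+\tfrac12\sqrt j\,|\sigma_x-\sigma'_x|\big)$$
whenever $\sigma$ and $\sigma'$ differ only at one site $x$. Define
$$\|\varphi\|_\lambda=\sup_x\sum_{X\ni x}e^{\lambda|X|}\|\varphi_X\|_\infty,\qquad\|\varphi\|_{\lambda,j}=\sup_x\sum_{X\ni x}e^{\lambda|X|}[\varphi_X]_j .$$

If $\|\varphi\|_0<\infty$, set
$$\gamma_V^\varphi f=\frac{\int f\,e^{-\beta h_V}d\sigma_V}{\int e^{-\beta h_V}d\sigma_V},\qquad h_V=\sum_{X\cap V\ne\varnothing}\varphi_X .$$
The set $\mathcal G(\varphi)$ of **Gibbs measures** consists of the probability measures invariant under every $\gamma_V^\varphi$. If
$$\sup_x\sum_{X\ni x}\|\varphi_X\|_{C^1}<\infty,\tag{2.2}$$
then $\mathcal G(\varphi)$ is exactly the set of classical KMS states for the derivation $\sum_X\{\,\cdot\,,\varphi_X\}$ [DV].

Changing the exponent of a Gibbs density by at most $\epsilon$ changes the normalized density by at most $\epsilon$ in $L^1$. To see this, differentiate along a linear interpolation. Hence
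$$\|\gamma_V^\varphi f-\gamma_V^\chi f\|_\infty\le\beta|V|\,\|\varphi-\chi\|_0\,\|f\|_\infty .\tag{2.3}$$

From now on $\|\varphi\|_\lambda<\infty$ for some $\lambda>0$. Put $\Phi_X=Q_j(\varphi_X)$ and $H_\Lambda=\sum_{X\subset\Lambda}\Phi_X$. Let $\tau^\Lambda$ be the dynamics of $H_\Lambda$, and $\omega^\Lambda$ its Gibbs state on $\mathfrak A_\Lambda$. By [BR, Thm. 6.2.4], $\tau^\Lambda_t$ converges strongly to a dynamics $\tau_t$. For local $A$ and small $|t|$,
$$\tau_t(A)=\sum_{n\ge0}\frac{(it)^n}{n!}\sum_{X_1,\dots,X_n}\operatorname{ad}_{\Phi_{X_n}}\cdots\operatorname{ad}_{\Phi_{X_1}}(A).\tag{2.4}$$
Let $\mathcal K_j(\varphi)$ be the set of KMS states of $\tau$ at inverse temperature $\beta$. It is nonempty, convex and weak* compact. Its elements are faithful because $\mathfrak A$ is simple [BR, §5.3].

Finally, set $Z_\Lambda(\sigma)=\operatorname{Tr}(P_\Lambda(\sigma)e^{-\beta H_\Lambda})$, with $Z_\varnothing=1$. Möbius inversion solves (1.2):
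$$\psi_Y=-\frac1\beta\sum_{\Lambda\subset Y}(-1)^{|Y\setminus\Lambda|}\log Z_\Lambda .\tag{2.5}$$

## 3 The correspondence between quantum and classical KMS states

We treat two cases together, each with its own semiclassical parameter $\varepsilon_j$.

- **(C)** The potential is arbitrary with $\|\varphi\|_\lambda<\infty$, and $\varepsilon_j:=\|\varphi\|_{\lambda,j}$.
- **(P)** In addition, for some $L$, each $\varphi_X$ is a polynomial of degree at most $L$ in the spin components and vanishes for $|X|>L$. Here $\varepsilon_j:=\|\varphi\|_0/j$.

The positive constants $c,C$ depend only on $\lambda$, and on $L$ in case (P). The value of $C$ may change from line to line.

**Theorem 3.1.** *There are $c,C>0$ such that the following holds whenever $\beta\varepsilon_j\le c$.*

*(a) The effective potential satisfies*
$$\|\psi-\varphi\|_{\lambda/4}\le\begin{cases}C\varepsilon_j&\text{in case (C)},\\ C\varepsilon_j(1+\beta\|\varphi\|_0)&\text{in case (P)}.\end{cases}$$

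*(b) The potential $\psi$ satisfies (2.2), so $\mathcal G(\psi)$ is its set of classical KMS states.*

*(c) The map $\omega\mapsto\omega\circ Q_j$ is an affine homeomorphism from $\mathcal K_j(\varphi)$ onto $\mathcal G(\psi)$.*

**Remark 3.2.**

(i) If $f$ is Lipschitz in each spin, then $[f]_j\le2\operatorname{Lip}(f)/\sqrt j$. So $\varepsilon_j=O(j^{-1/2})$ in case (C) whenever $\sup_x\sum_{X\ni x}e^{\lambda|X|}\operatorname{Lip}(\varphi_X)<\infty$. The hypothesis of [DPV1, Thm. 3.5] implies this.

(ii) Uniform continuity gives $[f]_j\to0$ for every continuous $f$. By dominated convergence, $\varepsilon_j\to0$ for every translation-invariant potential with $\|\varphi\|_\lambda<\infty$.

(iii) Suppose $\varepsilon_j\to0$ and fix $\beta$. By the theorem and (2.3), for large $j$ the Husimi measure $\nu_j$ of any KMS state satisfies
$$|\nu_j(f)-\nu_j(\gamma_V^\varphi f)|\le\beta|V|\,\|\psi-\varphi\|_0\|f\|_\infty=O(\varepsilon_j).$$
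Every limit point therefore lies in $\mathcal G(\varphi)$. This is [DPV1, Thm. 3.5], now with a rate and without differentiability.

(iv) In case (C), $\varepsilon_j\le2\|\varphi\|_\lambda$ for all $j$. If $\beta\|\varphi\|_\lambda$ is small, then $\psi$ satisfies Dobrushin's uniqueness criterion $\beta\sup_x\sum_{Y\ni x}(|Y|-1)\|\psi_Y\|_\infty<1$ [Ge, Ch. 8]. Thus $\mathcal K_j(\varphi)$ is a singleton for every $j$. Any $\lambda>0$ is allowed, whereas [DPV2] requires $\lambda>\log3$. We do not try to match the numerical constants of [DPV2], or its separate treatment of single-site terms. ⋄

The proof takes up the rest of the section. We first control the dynamics at complex times. We then show that a KMS state, conditioned on a large coherent configuration, is described locally by a functional that does not depend on the state.

### 3.1 Complex-time evolution at large spin

We need matrices $a(\xi)$ and $r(\xi)$, and an invertible matrix $W(\xi)$, such that
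$$ap=0,\qquad ra=q,\qquad[W,p]=0,\qquad\|WrW^{-1}\|\le1 .\tag{3.1}$$
In case (C), take $a=r=q$ and $W=1$.

In case (P), put $\mathbf s=\mathbf J/(j+1)$. Choose an oriented orthonormal frame $(\xi_1,\xi_2,\xi)$ and set $a=(\xi_1+i\xi_2)\cdot\mathbf s$. In the standard eigenbasis $|0\rangle=|\xi\rangle,|1\rangle,\dots,|2j\rangle$ of $\xi\cdot\mathbf s$, we have $a|0\rangle=0$ and
$$a|n\rangle=t_n|n-1\rangle,\qquad t_n=\frac{\sqrt{n(2j+1-n)}}{j+1}\in(0,1]\qquad(1\le n\le2j).$$
Define
$$r|n-1\rangle=t_n^{-1}|n\rangle,\qquad r|2j\rangle=0,\qquad W|n\rangle=t_1\cdots t_n|n\rangle .$$
Then $WaW^{-1}$ and $WrW^{-1}$ are unweighted shifts, so (3.1) holds. Also, $Wa^*W^{-1}$ is a shift with weights $t_n^2\le1$. A change of frame leaves $W$ unchanged and multiplies $a$ and $r$ by opposite phases.

In both cases the matrices $a(\xi)$ generate $M_{2j+1}(\mathbb C)$ as a unital algebra. With $W_\Lambda=\bigotimes_{x\in\Lambda}W(\sigma_x)$, define
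$$\|A\|_{\sigma,\Lambda}=\|W_\Lambda AW_\Lambda^{-1}\|,\qquad\|A\|_*=\sup_{\sigma,\Lambda}\|A\|_{\sigma,\Lambda},$$
where $\Lambda=\varnothing$ is allowed. These norms are submultiplicative and finite on local observables, and $\|A\|\le\|A\|_*$. In case (C) they all equal the operator norm. In case (P) the formulas above give $\|s^k_x\|_*\le2$ for each Cartesian component $s^k$ of $\mathbf s$.

For a site $x$ and sets $X_1,\dots,X_n$, put
$$X_0=\{x\},\qquad m_i=\sum_{k=0}^{i-1}|X_k\cap X_i| .$$

**Lemma 3.3.** *Let $b_X=36[\varphi_X]_j$ in case (C), and $b_X=C\|\varphi_X\|_\infty/j$ with suitable $C$ in case (P). For $n\ge1$ and $\xi\in\mathbb S^2$,*
$$\big\|\operatorname{ad}_{\Phi_{X_n}}\cdots\operatorname{ad}_{\Phi_{X_1}}(a(\xi)_x)\big\|_*\le\prod_{i=1}^nm_ib_{X_i}.\tag{3.2}$$
*Moreover, $\|\Phi_X\|_*\le C\|\varphi_X\|_\infty$.*

*Proof in case (C).* The last assertion is clear. In (3.2) we may replace $a=1-p$ by $p$. Write $f_i=\varphi_{X_i}$. If some $m_i[f_i]_j$ vanishes, so does the commutator, so assume that none does.

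*One site.* For $k\ge j$, the probability density $(k+1)(1-u)^k$ on $[0,1]$ gives mass at most $e^{-t^2}$ to $\{\sqrt{ju}>t\}$. Hence, for $\kappa\ge0$,
$$\int_0^1(k+1)(1-u)^ke^{\kappa(1+\sqrt{ju})}du\le e^\kappa\big(1+\sqrt\pi\,\kappa e^{\kappa^2/4}\big)\le M(\kappa):=e^{3\kappa+\kappa^2/4}.\tag{3.3}$$

Let $U:\mathbb C^{2j+1}\to L^2(\mu_j)$ be the isometry $(Uv)(\xi')=\langle\xi'|v\rangle$. Put $\Pi=UU^*$ and $\hat p=Up(\xi)U^*$. For a complex function $F$ with $[F]_j\le\kappa$, write $T^F=e^FTe^{-F}$.

By (2.1), the kernel of $\Pi^F-\Pi$ is bounded by $(1-u)^j(e^{\kappa(1+\sqrt{ju})}-1)$. The Schur test and (3.3) give $\|\Pi^F\|\le1+2(M(\kappa)-1)$. The operator $\hat p^F$ has rank one. Normalizing $F(\xi)=0$ and using (3.3) with $k=2j$ bounds its norm by $M(2\kappa)$. Thus
$$\|\Pi^F\|\le M(\kappa)^2,\qquad\|\hat p^F\|\le M(\kappa)^4.\tag{3.4}$$
These bounds hold fibrewise when $F$ also depends on other spins.

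*A generating function.* Work on the tensor product of the spaces $L^2(\mu_j)$ over $X_0\cup\dots\cup X_n$, and let $\Pi_X=\prod_{y\in X}\Pi_y$. For $z\in\mathbb C^n$ define
$$G_0=\hat p_x,\qquad G_k=\Pi_{X_k}e^{z_kf_k}G_{k-1}e^{-z_kf_k}\Pi_{X_k},\qquad G_k'=\partial_{z_1}\cdots\partial_{z_k}G_k\big|_{z=0}.$$
By induction, $G'_k$ commutes with every $\Pi_y$ and equals $[\Pi_{X_k}f_k\Pi_{X_k},G'_{k-1}]$. Compression by the tensor power of $U$ is multiplicative on such operators, and it sends $\Pi_{X_k}f_k\Pi_{X_k}$ to $\Phi_{X_k}$. So it suffices to bound $\|G'_n\|$.

Put $F_k=\sum_{i>k}z_if_i$. Then $F_n=0$ and $G_k^{F_k}=\Pi_{X_k}^{F_k}G_{k-1}^{F_{k-1}}\Pi_{X_k}^{F_k}$. On the torus $|z_i|=\theta/(m_i[f_i]_j)$, the bounds (3.4) yield
$$\log\|G_n\|\le\sum_{k=0}^n\sum_{y\in X_k}(12\kappa_{k,y}+\kappa_{k,y}^2),\qquad\kappa_{k,y}=\theta\sum_{i>k:\,y\in X_i}\frac1{m_i}.$$
By the definition of $m_i$, the sum of all the $\kappa_{k,y}$ equals $\theta n$.

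To bound the squares, fix $y$ and list the indices with $y\in X_i$ as $i_0<i_1<\cdots$. Then $m_{i_l}\ge l$. Hardy's inequality, in the form $\sum_{h\ge1}(\sum_{l\ge h}c_l)^2\le4\sum_{l\ge1}(lc_l)^2$, gives
$$\sum_{k:\,y\in X_k}\kappa_{k,y}^2\le4\theta^2\sum_{l\ge1}\frac l{m_{i_l}}=4\theta\sum_{k:\,y\in X_k}\kappa_{k,y}.$$
Therefore $\log\|G_n\|\le(12\theta+4\theta^2)n$, which is at most $n$ for $\theta=1/13$. Cauchy's estimate gives $\|G'_n\|\le\prod_i13e\,m_i[f_i]_j$, and $13e<36$. ∎

*Proof in case (P).* Spherical harmonics of degree $l$ are spanned by the functions $(\mathbf n\cdot\sigma)^l$, where $\mathbf n\in\mathbb C^3$ and $\mathbf n\cdot\mathbf n=0$. For these,
$$Q_j\big((\mathbf n\cdot\sigma)^l\big)=\prod_{k=1}^l\frac{2j+2}{2j+1+k}\;(\mathbf n\cdot\mathbf s)^l .\tag{3.5}$$
Indeed, rotation and scaling reduce (3.5) to $\mathbf n=(1,i,0)$. In polar coordinates $(\vartheta,\phi)$, with $u=\sin^2(\vartheta/2)$, one has
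$$\langle n|\sigma\rangle=\tbinom{2j}n^{1/2}u^{n/2}(1-u)^{j-n/2}e^{in\phi},$$
and each matrix element of (3.5) is a beta integral.

The prefactor in (3.5) is at most one. Expand $\varphi_X$ in a fixed basis of products of such harmonics. This writes $\Phi_X$ as a combination of words in the letters $s_y^k$, $y\in X$, with at most $L$ letters at each site. The absolute values of the coefficients sum to at most $C\|\varphi_X\|_\infty$. Since $\|s_y^k\|_*\le2$, this proves the bound on $\|\Phi_X\|_*$.

Letters at different sites commute. The commutator of two letters at one site is zero or $\pm i/(j+1)$ times a letter. At the $i$-th commutator in (3.2), at most $L^2m_i$ pairs of letters share a site. By the Leibniz rule, this commutator multiplies the sum of absolute coefficients by at most $Cm_i\|\varphi_{X_i}\|_\infty/j$. The final words have length at most $1+nL^2$, and (3.2) follows. ∎

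We next sum these bounds. Set
$$\zeta=\lambda/4,\qquad\tilde b_X=e^{3\zeta|X|}b_X,\qquad\alpha=\sup_x\sum_{X\ni x}|X|\tilde b_X\le C\varepsilon_j .$$
If $\alpha=0$, all $\varphi_X$ are constant and the theorem is trivial, so assume $\alpha>0$. We fix $c$ in Theorem 3.1 so that
$$\eta:=\frac{3\alpha\beta}\zeta\le\frac{1-e^{-\zeta}}8,\qquad\text{and hence}\qquad\varrho:=e^{-\zeta}+4\eta\le\frac{1+e^{-\zeta}}2<1 .$$

For $w:\Gamma\to[0,\infty)$, write $w(X)=\max_Xw$. Call $w$ a **weight** if
$$\sum_{X\ni x}\tilde b_Xw(X)\le2\alpha w(x)\qquad\text{for all }x.$$
The constant $1$ is a weight. The symmetric matrix $\mathsf M_{xx'}=\sum_{X\ni x,x'}\tilde b_X$ has row sums at most $\alpha$. Therefore $w_y=\sum_{n\ge0}(\mathsf M/2\alpha)^n1_{\{y\}}$ is also a weight, and
$$w_y(y)\ge1,\qquad\sum_xw_y(x)\le2 .\tag{3.6}$$

**Lemma 3.4.** *Put $S_i=X_0\cup\dots\cup X_i$. For every weight $w$ and $n\ge1$,*
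$$\frac{\beta^n}{n!}\sum_{X_1,\dots,X_n}e^{2\zeta|S_n|}w(S_n)\prod_{i=1}^nm_ib_{X_i}\le\eta^nw(x).$$

*Proof.* Let $N=\sum_{i=1}^n|X_i|$ and $N_i=\sum_{k=0}^{i-1}|X_k|\le N$. A nonzero term has $x\in X_1$, so $|S_n|\le N$. Also $\prod_iN_i\le n!\,\zeta^{-n}e^{\zeta N}$. The left side is therefore at most
$$(\beta/\zeta)^n\sum_{X_1,\dots,X_n}w(S_n)\prod_i\frac{m_i}{N_i}\tilde b_{X_i}.$$
Now sum over $X_n,\dots,X_1$ in this order, using
$$\sum_{X_i}\frac{m_i}{N_i}\tilde b_{X_i}w(S_i)\le\frac1{N_i}\sum_{k<i}\sum_{y\in X_k}\sum_{X\ni y}\tilde b_X\big(w(S_{i-1})+w(X)\big)\le3\alpha\,w(S_{i-1}).\qquad∎$$

**Remark 3.5.** We record three consequences of Lemmas 3.3 and 3.4.

(i) For $a_x=a(\sigma_x)_x$, the series (2.4) has radius of convergence greater than $2\beta$. Grouping the terms with $n\ge1$ according to $S_n$ gives
$$\tau_{i\beta}(a_x)=a_x+\sum_{X\ni x}a_{x,X},\qquad a_{x,X}\in\mathfrak A_X.$$
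Put $r_x=r(\sigma_x)_x$ and $K_{x,X}=-r_xa_{x,X}$. This is a smooth function of $\sigma_x$, independent of the frame. There are numbers $k(x,X)$ such that, for all $\sigma$, all $\Lambda\ni x$ and all weights $w$,
$$\|K_{x,X}\|_{\sigma,\Lambda}\le\|a_{x,X}\|_*\le k(x,X),\qquad\sum_{X\ni x}e^{2\zeta|X|}w(X)k(x,X)\le2\eta\,w(x).\tag{3.7}$$
The same numbers work when $\beta$ is replaced by any $t\in(0,\beta]$.

(ii) Every $B\in\mathfrak A_V$ is a polynomial in the $a(\xi)_x$, $x\in V$. So $\tau_z(B)$ is analytic for $|z|<2\beta$, and for $|\operatorname{Im}z|<2\beta$ by the group law. Multiplying the expansions gives $B_S\in\mathfrak A_S$ with
$$\tau_{i\beta}(B)=\sum_SB_S,\qquad\tau^\Lambda_{i\beta}(B)=\sum_{S\subset\Lambda}B_S\quad(\Lambda\supset V),\qquad\sum_Se^{2\zeta|S|}\|B_S\|_*<\infty .\tag{3.8}$$

(iii) For local $B$ and real $t$ with $|t|<\beta$,
$$\lim_{\Lambda\uparrow\Gamma}\tau_{i\beta}\big(\tau_t^\Lambda(B)\big)=\tau_{t+i\beta}(B).\tag{3.9}$$
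By multiplicativity it suffices to take $B=a(\xi)_x$. Expand both evolutions by (2.4). The double series is dominated by the series of Lemma 3.4 with $2\beta$ in place of $\beta$. Dominated convergence then removes the restrictions $X_i\subset\Lambda$. ⋄

### 3.2 Kirkwood–Salzburg equations in a coherent background

For $\omega\in\mathcal K_j(\varphi)$ and $\sigma\in\Omega_\Gamma$, define
$$\ell_{\Lambda,\sigma}(A)=\frac{\omega(P_\Lambda(\sigma)A)}{\omega(P_\Lambda(\sigma))}.$$
The denominator is positive by faithfulness. Let $\ell^0_{\Lambda,\sigma}$ be the functional on $\mathfrak A_\Lambda$ obtained by using $\omega^\Lambda$ in place of $\omega$.

Let $E_xA=\operatorname{Tr}_x(p_xA)$, so that $p_xAp_x=p_xE_xA$. By (3.1), $E_x$ and multiplication by $p_x$ or $q_x$ are contractions for $\|\cdot\|_{\sigma,\Lambda}$.

**Lemma 3.6.** *Write $\ell=\ell_{\Lambda,\sigma}$. For $x\in\Lambda$ and $A\in\mathfrak A_S$,*
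$$\ell(A)=\ell(E_xA)+\sum_{X\ni x}\ell(p_xAq_xK_{x,X}),\tag{3.10}$$
$$|\ell(A)|\le e^{\zeta|S|}\|A\|_{\sigma,\Lambda}.\tag{3.11}$$
*The same holds for $\ell^0_{\Lambda,\sigma}$, with $S$ and $X$ restricted to subsets of $\Lambda$.*

*Proof.* Since $P_\Lambda p_x=P_\Lambda$ and $r_xa_x=q_x$,
$$\ell(A)=\ell(E_xA)+\ell(p_xAq_xr_xa_x).$$
By (1.1), $\omega(P_\Lambda A'\tau_{i\beta}(a_x))=\omega(a_xP_\Lambda A')=0$ for every $A'$. Taking $A'=p_xAq_xr_x$ gives (3.10).

Let $\Xi$ be the supremum of $|\ell(A)|/(e^{\zeta|S|}\|A\|_{\sigma,\Lambda})$ over all $S$ and all nonzero $A\in\mathfrak A_S$. It is finite, because $\ell$ is bounded and $\|\cdot\|_{\sigma,\Lambda}$ is equivalent to the operator norm.

If $S\cap\Lambda=\varnothing$, then $\ell(A)=\omega(P_\Lambda AP_\Lambda)/\omega(P_\Lambda)$ and $\|A\|_{\sigma,\Lambda}=\|A\|$, so the ratio is at most one. Otherwise, apply (3.10) at some $x\in S\cap\Lambda$. By (3.7) with $w=1$, the ratio is at most $(e^{-\zeta}+2\eta)\Xi$. Hence $\Xi\le\max(1,\varrho\,\Xi)$, which forces $\Xi\le1$.

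For $\ell^0_{\Lambda,\sigma}$, use the KMS condition for $\tau^\Lambda$. ∎

**Lemma 3.7.** *For $A\in\mathfrak A_S$ there are functions $\mathcal R_Y(A)\in C(\Omega_Y)$, $Y\supset S$, with summable supremum norms, such that*
$$\ell^0_{\Lambda,\sigma}(A)=\sum_{S\subset Y\subset\Lambda}\mathcal R_Y(A)(\sigma)\qquad(\Lambda\supset S).\tag{3.12}$$
*Put $\mathcal R(A)=\sum_Y\mathcal R_Y(A)$. For every $\omega\in\mathcal K_j(\varphi)$,*
$$\lim_{\Lambda\uparrow\Gamma}\ell_{\Lambda,\sigma}(A)=\lim_{\Lambda\uparrow\Gamma}\ell^0_{\Lambda,\sigma}(A)=\mathcal R(A)(\sigma),\tag{3.13}$$
*and for local $A,B$,*
$$\lim_{\Lambda\uparrow\Gamma}\ell_{\Lambda,\sigma}\big(A\tau_{i\beta}(B)\big)=\lim_{\Lambda\uparrow\Gamma}\ell^0_{\Lambda,\sigma}\big(A\tau^\Lambda_{i\beta}(B)\big)=\sum_{S'}\mathcal R(AB_{S'})(\sigma).\tag{3.14}$$
*The limits are uniform in $\sigma$, and for $A,B$ in bounded subsets of a fixed $\mathfrak A_V$.*

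*Proof.* We record the iteration of (3.10) in a tree. A node $v$ carries sets $S_v\subset Y_v$, an observable $A_v\in\mathfrak A_{S_v}$ depending smoothly on $\sigma_{Y_v}$, and a number $N_v$. The root is $(A_v,S_v,Y_v,N_v)=(A,S,S,\|A\|_*)$.

A node with $S_v=\varnothing$ is a leaf, and its observable is a scalar. Otherwise let $x$ be the lexicographically first site of $S_v$. The children of $v$ are
$$(E_xA_v,\ S_v\setminus\{x\},\ Y_v,\ N_v)$$
and, for each $X\ni x$,
$$(p_xA_vq_xK_{x,X},\ S_v\cup X,\ Y_v\cup X,\ N_vk(x,X)).$$
By (3.7), $\|A_v\|_{\sigma,\Lambda}\le N_v$ whenever the parent $v'$ of $v$ has $Y_{v'}\subset\Lambda$. In particular, $|A_v|\le N_v$ at each leaf.

For a weight $w$, define the mass
$$\mathfrak m_w(v)=e^{\zeta(|S_v|+|Y_v|)}w(Y_v)N_v .$$
We have $w(Y_v\cup X)\le w(Y_v)+w(X)$ and $w(x)\le w(Y_v)$. Applying (3.7) with the weights $1$ and $w$ gives
$$\sum_{v''\text{ child of }v}\mathfrak m_w(v'')\le(e^{-\zeta}+4\eta)\,\mathfrak m_w(v)=\varrho\,\mathfrak m_w(v).\tag{3.15}$$
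So the whole tree has finite mass. Let $\mathcal R_Y(A)$ be the sum of $A_v$ over the leaves with $Y_v=Y$.

For $\Lambda\supset S$, apply (3.10) at every non-leaf with $Y_v\subset\Lambda$. By (3.11) and (3.15), the terms still to be expanded after $n$ generations contribute $O(\varrho^n)$. For $\ell^0_{\Lambda,\sigma}$ no term ever leaves $\Lambda$, which proves (3.12). For $\ell_{\Lambda,\sigma}$ we obtain
$$\Big|\ell_{\Lambda,\sigma}(A)-\sum_{Y\subset\Lambda}\mathcal R_Y(A)(\sigma)\Big|\le\sum_{v:\,Y_v\not\subset\Lambda}\mathfrak m_1(v).$$
The right side does not depend on $\sigma$ and tends to zero. This proves (3.13). It also shows that $\mathcal R$ is linear and independent of the choice of $S$.

Equation (3.14) follows from (3.8), (3.11) and dominated convergence. Uniformity in $A$ and $B$ follows from bilinearity, since $\mathfrak A_V$ is finite-dimensional. ∎

### 3.3 Proof of Theorem 3.1

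*Proof of (a).* We indicate the inverse temperature $t\in(0,\beta]$ by a superscript. Then $-\partial_t\log Z^t_\Lambda(\sigma)=\ell^{0,t}_{\Lambda,\sigma}(H_\Lambda)$. By (3.12) and the uniqueness of the solution of (1.2),
$$\psi_Y=\frac1\beta\int_0^\beta\sum_{X\subset Y}\mathcal R_Y^t(\Phi_X)\,dt,\tag{3.16}$$
where the tree of $\Phi_X$ is rooted at $S=X$.

The branch that uses only the maps $E_x$ ends in $\check\varphi_X(\sigma)=\operatorname{Tr}(P_X(\sigma)\Phi_X)$. Every other leaf descends from a node with observable
$$\Big(\prod_{x'\in X,\ x'<x}E_{x'}\Big)(p_x\Phi_Xq_x)\;K_{x,X'},\qquad x\in X.$$
For these nodes and their descendants, the factor $\|\Phi_X\|_*$ in $N_v$ may be replaced by any uniform bound $b'_X$ on $\|p_x\Phi_Xq_x\|_{\sigma,\Lambda}$. In case (C) we take $b'_X=b_X$, using $p_x\Phi_Xq_x=[p_x,\Phi_X]q_x$ and (3.2). In case (P) we take $b'_X=C\|\varphi_X\|_\infty$.

By the computation in (3.15), these nodes and their descendants then have total mass at most
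$$\frac{4\eta}{1-\varrho}\,|X|e^{2\zeta|X|}w(X)b'_X .$$
Choose $w=w_y$, and use (3.6) together with $w_y(X)\le\sum_{x\in X}w_y(x)$. This gives
$$\sum_{Y\ni y}e^{\zeta|Y|}\|\psi_Y-\check\varphi_Y\|_\infty\le C\eta\,\sup_x\sum_{X\ni x}|X|e^{2\zeta|X|}b'_X .$$
The right side is at most $C\beta\varepsilon_j^2\le C\varepsilon_j$ in case (C), and at most $C\beta\varepsilon_j\|\varphi\|_0$ in case (P).

It remains to compare $\check\varphi$ with $\varphi$. By (2.1), $\check\varphi_X(\sigma)$ is the mean of $\varphi_X(\sigma')$, where the $\sigma'_x$ are independent with densities $(2j+1)(1-u)^{2j}$ around $\sigma_x$. The tail bound preceding (3.3) gives $\|\check\varphi_X-\varphi_X\|_\infty\le2|X|[\varphi_X]_j$, which settles case (C). The increments $\sigma'_x-\sigma_x$ have mean $-\sigma_x/(j+1)$ and mean square $2/(j+1)$. In case (P), Taylor's formula therefore gives $\|\check\varphi_X-\varphi_X\|_\infty\le C\|\varphi_X\|_\infty/j$. This proves (a).

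*Proof of (b).* Constants $C_j$ may now depend on $j$. Each step in the tree depends on $\sigma$ through $p_x,q_x,r_x,a_x$, for which we use smooth local frames. The derivatives of $p,q,r$ are bounded in $\|\cdot\|_*$. The derivative of $a$ is a combination, with bounded coefficients, of finitely many fixed matrices $a(\xi)$. Since $a_{x,X}$ is linear in $a_x$, the derivatives of $K_{x,X}$ are bounded by $C_jk(x,X)$.

By the Leibniz rule, a first derivative at one site of a leaf in generation $n$ is at most $C_jnN_v$. The factor $e^{\zeta|Y_v|}$ in the mass absorbs the sum over sites. Thus (3.15) and (3.16) give
$$\sum_{Y\ni y}\|\psi_Y\|_{C^1}\le C_j\sum_{n\ge0}(n+1)\varrho^n\sum_Xe^{2\zeta|X|}w_y(X)\|\Phi_X\|_* .$$
By (3.6), this is bounded uniformly in $y$.

*Proof of (c): Husimi measures are Gibbs measures.* Let $\omega\in\mathcal K_j(\varphi)$ and $\nu=\omega\circ Q_j$. Suppose $\sigma$ and $\sigma'$ agree outside $V$, and put $T=\bigotimes_{x\in V}|\sigma'_x\rangle\langle\sigma_x|$. For $\Lambda\supset V$ we have $P_\Lambda(\sigma')=TP_\Lambda(\sigma)T^*$. Hence, by (1.1),
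$$\frac{\omega(P_\Lambda(\sigma'))}{\omega(P_\Lambda(\sigma))}=\ell_{\Lambda,\sigma}\big(T^*\tau_{i\beta}(T)\big),\qquad\frac{Z_\Lambda(\sigma')}{Z_\Lambda(\sigma)}=\ell^0_{\Lambda,\sigma}\big(T^*\tau^\Lambda_{i\beta}(T)\big).$$
By (3.14), the two ratios have the same uniform limit. By (1.2) and (a), that limit is
$$\exp\Big(-\beta\sum_{Y\cap V\ne\varnothing}\big(\psi_Y(\sigma')-\psi_Y(\sigma)\big)\Big).$$
So for local continuous $f$, the conditional expectations $\nu(f\mid\sigma_{\Lambda\setminus V})$ converge uniformly to $\gamma_V^\psi f$. Integrating gives $\nu(f)=\nu(\gamma_V^\psi f)$, that is, $\nu\in\mathcal G(\psi)$.

*Proof of (c): every Gibbs measure occurs.* Let $\nu\in\mathcal G(\psi)$, and define
$$\omega(A)=\nu(\mathcal R(A))\qquad\text{for local }A.\tag{3.17}$$
Fix $V\subset\Lambda$. The resolution of the identity on $V$ gives, for $A\in\mathfrak A_\Lambda$,
$$\omega^\Lambda_{V,\sigma}(A):=\frac{\omega^\Lambda(P_{\Lambda\setminus V}(\sigma)A)}{\omega^\Lambda(P_{\Lambda\setminus V}(\sigma))}=\frac{\int Z_\Lambda(\sigma)\,\ell^0_{\Lambda,\sigma}(A)\,d\sigma_V}{\int Z_\Lambda(\sigma)\,d\sigma_V}.$$
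The projection $P_{\Lambda\setminus V}$ commutes with $\mathfrak A_V$, so this functional is a state on $\mathfrak A_V$. For $A,B\in\mathfrak A_V$ and $f\in C(\Omega_V)$, the finite-volume KMS condition and the definition of $Q_j$ give
$$\omega^\Lambda_{V,\sigma}\big(A\tau^\Lambda_{i\beta}(B)\big)=\omega^\Lambda_{V,\sigma}(BA),\qquad\omega^\Lambda_{V,\sigma}(Q_jf)=\frac{\int Z_\Lambda f\,d\sigma_V}{\int Z_\Lambda\,d\sigma_V}.$$

Let $\Lambda\uparrow\Gamma$. By Lemma 3.7, $A\mapsto\gamma_V^\psi\mathcal R(A)(\sigma)$ is a state on $\mathfrak A_V$, and
$$\sum_S\gamma_V^\psi\mathcal R(AB_S)=\gamma_V^\psi\mathcal R(BA),\qquad\gamma_V^\psi\mathcal R(Q_jf)=\gamma_V^\psi f .$$
Now integrate against $\nu=\nu\gamma_V^\psi$. It follows that (3.17) is a state on every $\mathfrak A_V$, so it extends to a state on $\mathfrak A$. This state satisfies $\omega\circ Q_j=\nu$, and it satisfies (1.1) for all local $A,B$.

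Apply (1.1) with $\tau_t^\Lambda(B)$ in place of $B$, and use (3.9). This gives
$$\omega(A\tau_{t+i\beta}(B))=\omega(\tau_t(B)A)$$
for $|t|<\beta$, and hence for all real $t$ by analyticity. The function $\omega(A\tau_z(B))$ is bounded on the KMS strip, so the three-lines theorem bounds it by $\|A\|\|B\|$. The KMS property therefore extends by density to all $A,B\in\mathfrak A$.

We have shown that $\omega\mapsto\omega\circ Q_j$ maps $\mathcal K_j(\varphi)$ onto $\mathcal G(\psi)$. The map is affine, injective and continuous, and its domain is compact. It is thus a homeomorphism, with inverse (3.17). ∎

## 4 Classical and quantum phase transitions

Theorem 3.1 reduces the counting of quantum phases to a classical problem for a small perturbation of $\varphi$. We apply it first to uniqueness and then to coexistence. We then show where it stops being valid. Constants in this section may depend on the model, but never on $j$.

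### 4.1 Uniqueness in the Dobrushin–Shlosman region

For two measures on $\Omega_V$, let $\mathcal W$ be the least expected number of sites at which a coupling of them disagrees. For $y\notin V$, define
$$I^\varphi(y)=\sup\big\{\mathcal W\big(\gamma_V^\varphi(\cdot|\sigma),\gamma_V^\varphi(\cdot|\sigma')\big):\sigma=\sigma'\text{ outside }y\big\},$$
and put $I^\varphi=0$ on $V$. The **Dobrushin–Shlosman condition** [DS] is
$$\sum_yI^\varphi(y)<|V|\qquad\text{for some finite }V.\tag{4.1}$$
For $V=\{0\}$ it is Dobrushin's condition. It refers only to the classical model and imposes no bound on $\beta\|\varphi\|_\lambda$.

**Theorem 4.1.** *Let $\varphi$ be translation invariant with $\|\varphi\|_\lambda<\infty$, and suppose (4.1) holds at $\beta$. For all sufficiently large $j$ there is exactly one quantum KMS state $\omega_j$. Moreover, if $\nu$ is the unique element of $\mathcal G(\varphi)$, there is $C'=C'(\beta,\varphi)$ such that*
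$$|\omega_j(Q_jf)-\nu(f)|\le C'\varepsilon_j\,|\Lambda|\,\|f\|_\infty\qquad(f\in C(\Omega_\Lambda)).$$

*Proof.* By Remark 3.2(ii), Theorem 3.1 applies for large $j$, and $\|\psi-\varphi\|_\zeta\to0$. By (2.5), $\psi$ is translation invariant.

Estimate (2.3) gives $I^\psi(y)\to I^\varphi(y)$ for each $y$. The observation preceding (2.3) also gives
$$I^\psi(y)\le\beta|V|\sum_{Y\ni y,\ Y\cap V\ne\varnothing}\big(\|\varphi_Y\|_\infty+\|\psi_Y-\varphi_Y\|_\infty\big).$$
The first contribution is summable in $y$. The sum over $y$ of the second tends to zero. So $\psi$ satisfies (4.1) for large $j$.

Since $\psi$ may have infinite range, we include the coupling argument of [DS]. Let $\chi,\chi'\in\{\varphi,\psi\}$, let $\nu_1\in\mathcal G(\chi)$ and $\nu_2\in\mathcal G(\chi')$, and write $I=I^\chi$. Choose $K>\sum_yI(y)$ and $\epsilon>0$ with $(1+\epsilon)K<|V|$. For small $\epsilon'>0$, the function
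$$w=\sum_{n\ge0}(I/K)^{*n}*e^{-\epsilon'|\cdot|}*1_\Lambda$$
satisfies
$$w\ge1_\Lambda,\qquad\sum_xw(x)\le C'|\Lambda|,\qquad I*w\le Kw,\qquad\max_{V+x}w\le(1+\epsilon)w(x).$$

Take a coupling of $\nu_1$ and $\nu_2$ that minimizes $\sum_yw(y)m(y)$, where $m(y)$ is the probability of disagreement at $y$. It exists by compactness and lower semicontinuity. Resample both configurations in $V+x$, using a measurable choice of $\mathcal W$-optimal couplings of the two kernels. The result is again a coupling of $\nu_1$ and $\nu_2$. Minimality, the triangle inequality, continuity of the kernels and (2.3) give
$$\sum_{y\in V+x}w(y)m(y)\le(1+\epsilon)w(x)\Big(\sum_yI(y-x)m(y)+\beta|V|^2\|\chi-\chi'\|_0\Big).$$
Summing over $x$, we get
$$\big(|V|-(1+\epsilon)K\big)\sum_yw(y)m(y)\le C'|\Lambda|\,\|\chi-\chi'\|_0 .$$
Hence $|\nu_1(f)-\nu_2(f)|\le C'|\Lambda|\,\|f\|_\infty\|\chi-\chi'\|_0$.

Taking $\chi=\chi'$ shows that $\mathcal G(\varphi)$ and $\mathcal G(\psi)$ are singletons. By Theorem 3.1, so is $\mathcal K_j(\varphi)$. Taking $\chi=\varphi$ and $\chi'=\psi$ gives the estimate. ∎

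### 4.2 Coexistence at low temperatures

Let $d\ge2$, let $G\subset O(3)$ be a finite group, and let $\mathcal O\subset\mathbb S^2$ be an orbit of $G$. Suppose $\varphi$ is invariant under translations and under the simultaneous action of $G$ on all spins. Suppose also that $\varphi_X=0$ unless $X$ is a translate of the cube $\{0,\dots,R\}^d$, where $R\ge1$. On these cubes we assume, for some $c_0\ge1$,
$$c_0^{-1}\min_{e\in\mathcal O}\sum_{x\in X}|\sigma_x-e|^2\le\varphi_X(\sigma)\le c_0\min_{e\in\mathcal O}\sum_{x\in X}|\sigma_x-e|^2 .\tag{4.2}$$

**Theorem 4.2.** *There are $\beta_0,c'>0$ such that $\mathcal K_j(\varphi)$ has at least $|\mathcal O|$ extreme points whenever $\beta\ge\beta_0$ and $\beta\varepsilon_j\le c'$. For polynomial $\varphi$, this is the range $\beta_0\le\beta\le c'j/\|\varphi\|_0$.*

**Example 4.3.** Consider the Heisenberg ferromagnet with cubic anisotropy,
$$\sum_{\langle x,y\rangle}|\sigma_x-\sigma_y|^2+\Delta\sum_x\Big(1-\sum_{k=1}^3(\sigma_x^k)^4\Big),\qquad\Delta>0 .$$
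Distribute its terms equally among the unit cubes, which does not change $\tau$. Then (4.2) holds with $\mathcal O$ the six coordinate directions. For every $\Delta>0$, the quantum model therefore has at least six extremal KMS states for $\beta$ between $\beta_0$ and a constant times $j$. The method of [BCS] needs quantum reflection positivity, which fails for the Heisenberg ferromagnet [Sp]. On the other hand, [BCS] treats degenerate ground states that (4.2) excludes. ⋄

*Proof of Theorem 4.2.* We give a Peierls argument for $\psi$. Put $\chi=\psi-\varphi$. It has three properties.

- For $\beta\ge1$, Theorem 3.1 makes $\|\chi\|_0$ as small as we wish when $c'$ is small.
- It is $G$-invariant. Each element of $O(3)$ acts on the $p(\xi)$ by a unitary or antiunitary conjugation, so each $Z_\Lambda$ is $G$-invariant.
- It vanishes on sets that are not connected by nearest-neighbour edges. This follows from (2.5), since $Z_\Lambda$ factorizes over the components of $\Lambda$.

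Fix $e\in\mathcal O$ and a box $\Lambda\ni0$. Consider the Gibbs distribution of $\psi$ in $\Lambda$ with all outside spins equal to $e$. Let the label $e_x\in\mathcal O$ be the point nearest to $\sigma_x$, with a fixed rule for ties. Call an edge *broken* if its two labels differ, and let $\mathsf B$ be the set of endpoints of broken edges. Put
$$\mathcal E(D)=|\mathsf B\cap D|+\sum_{x\in D}|\sigma_x-e_x|^2 .$$
By (4.2), a cube containing a broken edge has energy bounded below by a positive constant. Using (4.2) also for the second term of $\mathcal E$, we find $c_1>0$ with
$$\sum_{X\cap D\ne\varnothing}\varphi_X(\sigma)\ge c_1\mathcal E(D).\tag{4.3}$$

*Erasing a region.* Let $D$ be finite and connected, and suppose it contains every component of $\mathsf B$ that it meets. For each label, fix an element of $G$ taking $e$ to that label, and let $g_x$ be the element attached to $e_x$. Assign $g_xg_y^{-1}$ to each oriented edge $xy$ inside $D$, and $1$ to every other edge.

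All broken edges of a plaquette lie in one component of $\mathsf B$. So the product of the assigned elements around each plaquette is $1$. They can therefore be written as $h_xh_y^{-1}$ for some $h:\Gamma\to G$, and we normalize $h=1$ on the connected set $\Lambda^c$.

The map $h$ depends only on $D$ and the labels in $D$. It is constant on connected sets disjoint from $D$. Moreover, $h_x^{-1}e_x$ is constant along every edge that is unbroken or lies inside $D$. Let $e'$ be its value on $D$.

Fix $\delta\in(0,1]$. Let $\sigma'$ be any configuration with
$$|\sigma'_x-e'|\le\delta\quad(x\in D\cap\Lambda),\qquad\sigma'_x=h_x^{-1}\sigma_x\quad(x\notin D\cap\Lambda).$$
It has the same boundary condition as $\sigma$, and $\psi_Y(\sigma')=\psi_Y(\sigma)$ whenever $Y\cap D=\varnothing$.

Consider a cube $X$ that meets $D$. If $X$ avoids $\mathsf B\setminus D$, then $h_x^{-1}e_x=e'$ on $X$, and (4.2) gives $\varphi_X(\sigma')\le c_0(\mathcal E(X\setminus D)+|X|\delta^2)$. Otherwise $\mathcal E(X\setminus D)\ge1$, so $\varphi_X(\sigma')\le\|\varphi_X\|_\infty\mathcal E(X\setminus D)$. Writing $D^+$ for the $R$-neighbourhood of $D$ in the supremum distance, we obtain
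$$\sum_{X\cap D\ne\varnothing}\varphi_X(\sigma')\le C_1\big(\mathcal E(D^+\setminus D)+\delta^2|D|\big).\tag{4.4}$$

*Choosing the region.* Suppose $e_0\ne e$. Then some component $D_0$ of $\mathsf B$ has the origin in its bounding box. Indeed, the gradient of $1_{\{e_x\ne e\}}$, restricted to the edges of one component, has zero curl. It is thus the gradient of a function vanishing outside that component's bounding box, and these functions sum to $1_{\{e_x\ne e\}}$.

Let $D_{k+1}$ be the union of $D_k^+$ and all components of $\mathsf B$ meeting it. Put $\theta=c_1/(4C_1)$, and let $D=D_k$ for the first $k$ with
$$\mathcal E(D_{k+1})\le(1+\theta)\mathcal E(D_k).$$
Such a $k$ exists because $\mathcal E(D_0)>0$ and $\mathcal E(\Gamma)<\infty$. Then $\mathcal E(D^+\setminus D)\le\theta\mathcal E(D)$.

Each point of $D$ lies within distance $R(k-i)$ of $\mathsf B\cap D_i$ for some $i\le k$. Also $|\mathsf B\cap D_i|\le\mathcal E(D_i)\le(1+\theta)^{i-k}\mathcal E(D)$. Hence
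$$|D|\le C_2\mathcal E(D),\qquad C_2=\sum_{n\ge0}(2Rn+1)^d(1+\theta)^{-n}.$$
Choose $\delta^2\le\theta/C_2$, and choose $c'$ so that $\|\chi\|_0\le c_1/(8C_2)$. Then (4.3) and (4.4) give
$$\sum_Y\big(\psi_Y(\sigma)-\psi_Y(\sigma')\big)\ge\frac{c_1}2\mathcal E(D)-2\|\chi\|_0|D|\ge c_2|D|,\qquad c_2:=\frac{c_1}{4C_2}.$$

*Summing over regions.* A cap of radius $\delta$ has measure $\delta^2/4$, and each $h_x^{-1}$ preserves the measure on $\mathbb S^2$. Exponentiate the last inequality and average over the allowed $\sigma'$. This shows that a given $D$, with given labels in $D$, occurs with probability at most $(4\delta^{-2}e^{-\beta c_2})^{|D|}$.

There are at most $C_3^n$ labelled connected sets of size $n$ whose bounding box contains the origin. So for $\beta\ge\beta_0$ the probability of $e_0\ne e$ is at most $1/4$, uniformly in $\Lambda$.

Let $\nu^e\in\mathcal G(\psi)$ be a limit point as $\Lambda\uparrow\Gamma$. Its one-site marginals are absolutely continuous, so $\nu^e(e_0=e)\ge3/4$. The matrix $\big(\nu^e(e_0=e')\big)_{e,e'\in\mathcal O}$ is strictly diagonally dominant. The measures $\nu^e$ are therefore linearly independent, and $\mathcal G(\psi)$ has at least $|\mathcal O|$ extreme points by the Krein–Milman theorem. By Theorem 3.1, so does $\mathcal K_j(\varphi)$. ∎

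### 4.3 Breakdown of the correspondence at $\beta$ of order $j$

The obstruction is a phase transition in the system conditioned on a special configuration. This mechanism is familiar from the theory of non-Gibbsian measures [EFS].

**Proposition 4.4.** *Let $d\ge2$, let $\varphi_{\{x,y\}}=-\sigma_x^3\sigma_y^3$ for nearest neighbours, and let all other terms vanish. There is $C_0$ with the following property. For every $j$ and every $\beta\ge C_0j$, no potential $\chi$ with $\|\chi\|_0<\infty$ satisfies $\omega\circ Q_j\in\mathcal G(\chi)$ for all $\omega\in\mathcal K_j(\varphi)$.*

*Proof.* By (3.5), $\Phi_{\{x,y\}}=-J_x^3J_y^3/(j+1)^2$. Let $\omega^\pm$ be limits, along a common sequence of boxes, of the Gibbs states with boundary values $J^3=\pm j$. These are KMS states, because the evolution of a local observable is local and eventually independent of the box.

Take $\sigma\equiv(1,0,0)$ and set
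$$M_\Lambda^\pm=\frac{\omega^\pm\big(P_{\Lambda\setminus\{0\}}(\sigma)J_0^3\big)}{\omega^\pm\big(P_{\Lambda\setminus\{0\}}(\sigma)\big)}.$$
Then $M_\Lambda^\pm/(j+1)$ is the conditional mean of $\sigma_0^3$ under $\omega^\pm\circ Q_j$, given this configuration on $\Lambda\setminus\{0\}$.

Suppose both Husimi measures belong to $\mathcal G(\chi)$. Their marginal densities are positive and continuous, and $\gamma^\chi_{\{0\}}(\sigma_0^3)$ is continuous. So $M_\Lambda^+$ and $M_\Lambda^-$ have the same limit as $\Lambda\uparrow\Gamma$. By symmetry $M_\Lambda^-=-M_\Lambda^+$. To reach a contradiction, it suffices to show that $\inf_\Lambda M_\Lambda^+>0$.

The Gibbs states are diagonal in the eigenbasis of $J^3$, where $p(\sigma_x)$ has diagonal entries $4^{-j}\binom{2j}{j+m}$. Hence $M_\Lambda^+$ is a limit of magnetizations of classical ferromagnets with spins $m_x\in\{-j,\dots,j\}$, coupling $\beta/(j+1)^2$ and boundary value $j$. The single-spin measure is binomial on $\Lambda\setminus\{0\}$ and uniform elsewhere.

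There is $c_3>0$ such that, with $T=c_3\sqrt j$, both measures give mass at least $1/2$ to $\{m^2\ge2T^2\}$ for every $j$. For large $j$ this is clear for the uniform measure, and follows from the central limit theorem for the binomial one. For the remaining $j$, use that the mass at zero is at most $1/2$.

We now use Wells' inequality [We, BLP]. Suppose every single-spin measure $\pi$ is even and satisfies
$$\int\big[(m+T)^k(m-T)^l+(m-T)^k(m+T)^l\big]\,d\pi(m)\ge0\tag{4.5}$$
for all integers $k,l\ge0$. Then, for ferromagnetic pair couplings and nonnegative fields, the magnetization is at least that of the same model with spins $\pm T$. The proof duplicates the system and expands in the sums and differences of the two copies, so $\pi$ may depend on the site.

We check (4.5). The integral vanishes if $k+l$ is odd, and it is nonnegative if $k$ and $l$ are even. For odd $k\ge l$, the integrand is $(m^2-T^2)^l\Theta(m)$, where
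$$\Theta(m)=(m+T)^{k-l}+(m-T)^{k-l}$$
is nonnegative and nondecreasing in $|m|$. The integrand is at least $T^{2l}\Theta(T)$ on $\{m^2\ge2T^2\}$, and at least $-T^{2l}\Theta(T)$ everywhere. This proves (4.5).

Since $T\le j$, Griffiths' inequality lets us lower the boundary value from $j$ to $T$. Writing $m^*$ for the spontaneous magnetization of the Ising model, we conclude that
$$M_\Lambda^+\ge T\,m^*\Big(\frac{\beta T^2}{(j+1)^2}\Big)\ge T\,m^*\Big(\frac{C_0c_3^2}9\Big).$$
As $d\ge2$, the right side is positive for large $C_0$. ∎
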